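\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage{times}

\let\emptyset\varnothing
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\nat}{\mathbb N}
\newcommand{\zed}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\blk}[1]{\langle #1\rangle}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\init}{\mathsf{in}}
\newcommand{\Req}{\mathsf{Req}}
\newcommand{\Forb}{\mathsf{Forb}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\Dbl}{\mathsf{Dbl}}
\newcommand{\Halt}{\mathsf{Halt}}
\newcommand{\qyes}{q_{\mathit{yes}}}
\newcommand{\qno}{q_{\mathit{no}}}

\title{{\bf Shuffle Decomposition of Regular Languages\\ Is Undecidable}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
The shuffle decomposition problem asks whether a given regular language is the
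shuffle of two languages other than $\{\eps\}$. The same question for
concatenation is decidable, whereas for shuffle it was left open by C\^ampeanu,
Salomaa, and V\'agv\"olgyi in 2002. We show that the problem is undecidable, and
in fact $\Sigma^0_2$-complete. The proof can be read as a game against
a weak adversary, who tests the factors by checks that they cannot observe.
Undecidability holds already over two letters, where no algorithm can tell the
shuffle squares of regular languages from the languages that have no
decomposition at all. The problem is $\Sigma^0_1$-complete if the factors must be
regular, and NEXPTIME-complete for finite languages given by nondeterministic
automata. We also obtain a regular language that is decomposable, but only into
factors that are not recursively enumerable.
\end{abstract}

\section{Introduction}

\noindent{\bf Shuffle of languages.}
The shuffle $X \sh Y$ of two languages is the set of all interleavings of a word
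of $X$ with a word of $Y$. It is the simplest model of concurrency: it describes
two processes that run in parallel and never communicate. From automata for $X$
and $Y$, a product construction gives an automaton for $X \sh Y$. This paper is
about the converse task. Given a regular language $L$, the \emph{shuffle
decomposition problem} asks whether $L = X \sh Y$ for some languages $X$ and $Y$
different from $\{\eps\}$, that is, whether a finite-state behavior splits into
two independent parts.

\smallskip\noindent{\bf Concatenation vs shuffle.}
Decomposition is well understood for concatenation. A regular language has
finitely many maximal factorizations, and their factors are
regular~\cite{Conway71}. The problem is therefore decidable, and it is
PSPACE-complete for deterministic automata~\cite{MNS10}. For shuffle, a similar
argument works when one factor is a given regular language: the largest
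candidate for the other factor is regular and can be computed~\cite{Kari94}.
When both factors are unknown, this gives no finite list of candidates.

\smallskip\noindent{\bf The decomposition problem.}
C\^ampeanu, Salomaa, and V\'agv\"olgyi~\cite{CSV02} showed that shuffle
decomposition is decidable for some subclasses of the regular languages, such as
the commutative ones, and undecidable for context-free languages. They left the
regular case open. Ito~\cite{Ito02} gave an algorithm for the case where one
factor has an automaton with a prescribed number of states. Domaratzki and
Salomaa~\cite{DS05a,DS05b} restricted the allowed interleavings. They obtained
decidability for regular sets of interleaving patterns with boundedly many
switches between the factors, and undecidability results for context-free sets of
patterns. Shuffles of single words are studied in~\cite{BB02,BDM12}. To our
knowledge, the original problem has remained open, and so has the question
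whether a decomposable regular language always has regular factors.

\smallskip\noindent{\bf Decomposition against a weak adversary.}
Chatterjee and Doyen~\cite{CD14} study games with
quantifier pattern $\exists\forall\exists$, where the first player and his
adversary both have partial observation. Their lower bound, in the tradition of
Peterson and Reif~\cite{PR79}, rests on \emph{hidden one-shot checks}. A player
fixes his strategy first and does not see which check is run. Hence a single
check per play, simple enough for a finite automaton, forces him to simulate a
whole computation faithfully.

The inclusion $L \subseteq X \sh Y$ has the same pattern. Player~1 fixes $X$ and
$Y$. Player~2 picks a word of $L$, without seeing how it will be split. Player~3
distributes its letters between the factors, and each factor sees only the
letters that it receives. We use no theorem of~\cite{CD14}, but there is a
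resemblance: the words of $L$ and of its complement encode checks, and a factor cannot
tell which check its word takes part in. In~\cite{CD14}, two configurations of a
machine are aligned by a counter, which limits them to exponential length. Here
the shuffle aligns them letter by letter, and there is no limit. The new
difficulty is that the factors are arbitrary languages, so that $L$ itself must
exclude every decomposition unrelated to the simulation.

\smallskip\noindent{\bf Results.}
Along with decomposition we study the \emph{square problem}, which asks whether
$L = X \sh X$ for some $X$. We prove the following (see Table~\ref{tab:results}).
\begin{compactenum}
\item \emph{Arbitrary factors.} The shuffle decomposition problem is
$\Sigma^0_2$-complete, over a fixed alphabet. Thus neither the positive nor the
negative instances are recursively enumerable (r.e.).
\item \emph{Two letters.} Over $\{a,b\}$, the squares of regular languages are
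recursively inseparable from the indecomposable languages. The square problem is
$\Pi^0_1$-complete, and both problems are $\Sigma^0_1$-complete if the factors
must be regular. Over one letter, all these problems are decidable.
\item \emph{Finite languages.} For finite languages given by nondeterministic
automata, both problems are NEXPTIME-complete.
\end{compactenum}

\smallskip\noindent{\bf Applications.}
Our reductions also show how complicated the factors can be. There is a regular
language that is decomposable, although none of its decompositions has an r.e.\
factor. Moreover, when regular factors exist, there is no computable bound on the
size of their automata.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l|c|c|c|}
\cline{2-4}
\multicolumn{1}{l|}{} & \multicolumn{2}{c|}{Regular language} & Finite language \\
\cline{2-3}
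\multicolumn{1}{l|}{} & Arbitrary factors & Regular factors & (given by an NFA) \\
\hline
Decomposition & $\Sigma^0_2$-complete & $\Sigma^0_1$-complete & NEXPTIME-complete \\
\hline
Square & $\Pi^0_1$-complete & $\Sigma^0_1$-complete & NEXPTIME-complete \\
\hline
\end{tabular}
\end{center}
\caption{Results of this paper. The $\Sigma^0_2$ lower bound uses twelve letters;
over two letters we prove $\Pi^0_1$-hardness for that entry. All other entries
hold over two letters.}\label{tab:results}
\end{table}

\smallskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:def} defines the problems and our tools.
Section~\ref{sec:arbitrary} proves $\Sigma^0_2$-completeness.
Section~\ref{sec:two} gives a second, independent reduction for two letters, and
Section~\ref{sec:finite} applies it to finite languages.
The applications are in Section~\ref{sec:app}.

\section{Definitions}\label{sec:def}

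We define the decision problems first, and then the series and graphs used in
the reductions. For the arithmetical hierarchy and the recursion theorem
see~\cite{Rogers67}.

\subsection{Shuffle decomposition}

\paragraph{Shuffle}
For words $u,v$, the set $u \sh v$ consists of all words $u_1v_1 \cdots u_nv_n$
such that $u = u_1 \cdots u_n$ and $v = v_1 \cdots v_n$, where the $u_i,v_i$ are
possibly empty words. For languages, $X \sh Y = \bigcup_{u \in X, v \in Y} u \sh v$.
This operation is associative and commutative, has neutral element $\{\eps\}$,
distributes over unions, and effectively preserves regularity. If $\pi$ erases
some letters of the alphabet and keeps the others, then
$\pi(X \sh Y) = \pi(X) \sh \pi(Y)$.

\paragraph{Decision problems}
A \emph{decomposition} of $L$ is an equality $L = X \sh Y$ with $X \neq \{\eps\}$
and $Y \neq \{\eps\}$. Given a finite automaton for $L$,
\begin{compactitem}
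\item the \emph{decomposition problem} asks whether $L$ has a decomposition;
\item the \emph{square problem} asks whether $L = X \sh X$ for some language $X$.
\end{compactitem}
In the variants \emph{with regular factors}, $X$ and $Y$ must be regular. Whether
the automaton is deterministic (DFA) or nondeterministic (NFA) matters only in
Section~\ref{sec:finite}.

\subsection{Related models}

\paragraph{Series}
A \emph{series} in $d$ variables is a map $F$ from $\zed^d$ to languages. We write
it as a formal sum, such as $\sum_n F(n)\,t^n$ for $d = 1$, and we omit the
coefficients $\{\eps\}$ and the terms with empty coefficient. A language is
identified with a constant series, and $1$ stands for $\{\eps\}$. Let
\[
(F+F')(n) = F(n) \cup F'(n), \qquad
(FF')(n) = \bigcup_{i+j=n} F(i) \sh F'(j).
\]
Series form a commutative semiring in which $F+F = F$. We write $F \leq F'$ for
inclusion of all coefficients. The \emph{support} of $F$ is
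$\supp(F) = \{n \mid F(n) \neq \emptyset\}$. For a series $F$ in one variable
with support in $\nat$, and a letter $c$, let $F[c] = \bigcup_n F(n) \sh \{c^n\}$.
Since $c^i \sh c^j = \{c^{i+j}\}$, we have
\begin{equation}\label{eq:eval}
(FF')[c] = F[c] \sh F'[c],
\end{equation}
whether or not $c$ occurs in the coefficients.

\paragraph{Polynomials}
A \emph{polynomial} is a series with finite support; negative exponents are
allowed. A \emph{unit} is a polynomial with a single term, whose coefficient is
$\{\eps\}$. A factorization $P = FF'$ is \emph{proper} if neither factor is a
unit. The shuffle of two nonempty languages is nonempty, and lengths add up.
Hence for nonzero series $F,F'$:
\begin{compactenum}[(P1)]
\item $\supp(FF') = \supp(F) + \supp(F')$. In particular, for polynomials, the
least exponents of a variable add up, and so do the largest ones.
\item If all coefficients of $FF'$ are included in $\{\eps\}$, then so are those
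of $F$ and $F'$.
\end{compactenum}

\paragraph{Automatic graphs}
A relation on words is \emph{synchronous} if the set of its pairs, written on two
tracks with the shorter word padded at the end, is regular (see~\cite{KN95}).
In this paper, an \emph{automatic graph} $(V,R)$ is bipartite. It consists of a
nonempty regular set $V \subseteq \Gamma_0^+ \cup \Gamma_1^+$ of vertices, where
$\Gamma_0$ and $\Gamma_1$ are disjoint alphabets, and a synchronous set
$R \subseteq (V \cap \Gamma_0^+) \times (V \cap \Gamma_1^+)$ of edges. The two
ends of an edge are \emph{neighbors} of each other.

Let $f$ be a synchronous partial function from a regular set $S$ of nonempty words
to itself. The \emph{graph of $f$} has as vertices two copies of $S$ over disjoint
alphabets. The first copy of $u$ and the second copy of $v$ are neighbors if
$v = f(u)$ or $u = f(v)$.

\paragraph{Turing machines}
Our machines are deterministic, with one tape that is infinite to the right and
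blank symbol $\Box$. A \emph{configuration} is a finite word of tape symbols,
exactly one of which is marked with a state. Halting configurations have no
successor, and all others have exactly one. A blank cell is appended when the
head leaves the word on the right, and cells are never removed. The successor
function is synchronous. The initial state is not halting.

\section{Decomposition with Arbitrary Factors}\label{sec:arbitrary}

We show that the decomposition problem is $\Sigma^0_2$-complete. The upper bounds
follow from compactness.

\begin{theorem}[Upper bounds]\label{theo:upper}
The decomposition problem is in $\Sigma^0_2$, and the square problem is in
$\Pi^0_1$. With regular factors, both problems are in $\Sigma^0_1$.
\end{theorem}

\begin{proof}
The empty language is a positive instance of all four problems, so let
$L \subseteq \Sigma^*$ be nonempty. A factor of $L$ then differs from $\{\eps\}$
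if and only if it contains a nonempty word.

Call a pair $X,Y \subseteq \Sigma^{\leq n}$ an \emph{$n$-solution} if $X \sh Y$
and $L$ contain the same words of length at most $n$. There are finitely many
$n$-solutions, they can be computed, and every $(n+1)$-solution restricts to an
$n$-solution. By K\"onig's Lemma, $L$ has a decomposition if and only if there are
nonempty words $u,v$ such that for all $n \geq \abs{uv}$ some $n$-solution has
$u \in X$ and $v \in Y$. Likewise, $L$ is a square if and only if for all $n$ some
$n$-solution has $X = Y$. For regular factors, enumerate the automata for $X$ and
$Y$ and test the equality. \qed
\end{proof}

For the lower bound, every word of $L$ contains exactly one letter that selects a
check. One of the factors never receives such a letter, and therefore it has to
pass all checks at once.

\begin{theorem}[Lower bound]\label{theo:lower}
The decomposition problem is $\Sigma^0_2$-hard over an alphabet of twelve letters.
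\end{theorem}

\begin{proof}
It is $\Sigma^0_2$-complete to decide whether a Turing machine $M$ diverges on
some input~\cite{Rogers67}. We first restate this as a property of a graph.

\smallskip\noindent\emph{The graph.}
Consider the triples $(C,D,k)$ where $C$ is the initial configuration of $M$ on
some input, padded with any number of blanks, $D$ is any configuration of length
$\abs{C}$, and $k$ is a binary number with $\abs{C}$ digits. We write a triple as
a word with three tracks. It is \emph{halting} if $D$ is halting. On the other
triples let
\[
f(C,D,k) =
\begin{cases}
(C,D',k+1) & \text{if } k < 2^{\abs{C}}-1,\\
(C\Box,\,C\Box,\,0) & \text{otherwise,}
\end{cases}
\]
where $D'$ is the successor of $D$ if that successor has length $\abs{C}$, and
$D' = D$ otherwise. The function $f$ is synchronous.

If $M$ diverges from $C$, then $(C,C,0)$ never leads to a halting triple.
Conversely, suppose that $(C,D,k)$ never leads to a halting triple. Then it leads
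to $(C\Box^j,C\Box^j,0)$ for all $j \geq 1$. Hence $M$ diverges from $C$, since
otherwise the tape and the counter would suffice, for large $j$, to complete the
computation.

Encode the letters of the triples by bit strings of equal length, and put a
separator after every bit. Let $(V,R)$ be the graph of $f$ in this encoding, and
let $\Halt \subseteq V$ consist of the copies of halting triples. The alphabet
$\Gamma = \Gamma_0 \cup \Gamma_1$ has six letters, and no vertex has two equal
consecutive letters. Call a set $W \subseteq V \setminus \Halt$ \emph{closed} if
it contains all neighbors of its elements. A non-halting triple leads to a halting
triple if and only if its image under $f$ does. Therefore $M$ diverges on some
input if and only if there is a nonempty closed set.

\smallskip\noindent\emph{The checks.}
For an edge $(u,v) \in R$, take the letters of $u$ and $v$ alternately, and then
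the rest of the longer word. Let $\Edge$ be the set of words so obtained. It is
regular because $R$ is synchronous. Let
$\Dbl = \{\gamma\gamma \mid \gamma \in \Gamma\}^*$. We use two observations.
\begin{compactenum}[(a)]
\item For $u,v \in V$, the set $u \sh v$ meets $\Edge$ if and only if $u$ and $v$
are neighbors. Indeed, a word of $\Edge$ has letters in both $\Gamma_0$ and
$\Gamma_1$, and a vertex uses only one of these alphabets. So the only two
vertices into which the word splits are its projections on $\Gamma_0$ and
$\Gamma_1$.
\item If $v \in V$ and $r \sh v$ meets $\Dbl$, then $r \in \Gamma^* \sh \{v\}$.
Indeed, $v$ cannot take both letters of a pair $\gamma\gamma$. So each letter of
$v$ has a twin that goes to $r$, and the twins spell $v$.
\end{compactenum}
We define five series in the variable $t$. The first two are
\begin{align*}
Q_1 &= 1 + (V \setminus \Halt)\,t + \textstyle\sum_{n \geq 2} \Gamma^* t^n,\\
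Q_2 &= 1 + V t + (\Gamma^* \setminus \Edge)\,t^2 + \textstyle\sum_{n \geq 3} \Gamma^* t^n.
\end{align*}
For $i \in \{3,4,5\}$, call $n$ an \emph{$i$-hole} if $n \geq 2$ and
$n \equiv i \pmod 3$. Let $Q_i(n) = \Gamma^* \setminus \Dbl$ if $n$ is an $i$-hole,
and $Q_i(n) = \Gamma^*$ for all other $n \geq 0$. With new letters
$\#,s_1,\dots,s_5$, let
\[
L = \bigcup_{i=1}^{5}\ \{s_i\} \sh Q_i[\#].
\]
The coefficients of each $Q_i$ form an ultimately periodic sequence of regular
languages. Hence $L$ is regular, and an automaton for it can be computed from $M$.
We show that $L$ has a decomposition if and only if there is a nonempty closed
set.

\smallskip\noindent\emph{From a decomposition to a closed set.}
Let $L = X \sh Y$ be a decomposition. Every word of $L$ has exactly one occurrence
of a letter among $s_1,\dots,s_5$. So, up to exchanging the factors, every word of
$X$ has one such occurrence, and the words of $Y$ have none. Let $\pi$ erase the
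letters outside $\Gamma$. Let $F_i(n)$ be the image under $\pi$ of the words of
$X$ that contain $s_i$ and have $n$ occurrences of $\#$. Let $F(n)$ be the image
of the words of $Y$ with $n$ occurrences of $\#$. Since $\pi$ commutes with
shuffle,
\[
Q_i = F_i\,F \qquad (i = 1,\dots,5).
\]
From $Q_1(0) = \{\eps\}$ we get $F(0) = \{\eps\}$, and thus $F_i(0) = Q_i(0)$ for
all $i$. As $Y \neq \{\eps\}$, there is $n \geq 1$ with $F(n) \neq \emptyset$.
Let $w \in F(n)$.

Suppose that $n \geq 2$. Then $n$ is an $i$-hole for some $i$. Since
$w \in \Gamma^* = F_i(0)$, we have $w \sh w \subseteq Q_i(n)$. This is impossible
because $w \sh w$ meets $\Dbl$. Hence $n = 1$, and the set $W = F(1)$ is nonempty.

The equation for $Q_1$ gives $W \subseteq V \setminus \Halt$. The equation for
$Q_2$ gives $F_2(1) \cup W = V$, and shows that $F_2(1) \sh W$ avoids $\Edge$.
By~(a), a neighbor of a vertex of $W$ is not in $F_2(1)$, so it is in $W$. Thus
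$W$ is closed.

\smallskip\noindent\emph{From a closed set to a decomposition.}
Let $W$ be nonempty and closed, and let $F = 1 + Wt$. We need series $F_i$ with
support in $\nat$ and $Q_i = F_iF$, that is
\begin{equation}\label{eq:div}
Q_i(n) = F_i(n) \cup \bigl(F_i(n-1) \sh W\bigr) \qquad \text{for all } n \geq 0.
\end{equation}
The series $F_1 = Q_1$ satisfies~\eqref{eq:div}. Let $F_2$ be $Q_2$ with the
coefficient of $t$ replaced by $V \setminus W$. Then~\eqref{eq:div} holds for
$n = 2$ by~(a), and is immediate for the other $n$.

For $i \geq 3$, let $Z = \Gamma^* \setminus (\Gamma^* \sh W)$, and obtain $F_i$
from $Q_i$ by setting $F_i(h-1) = Z$ for every $i$-hole $h$. Then~\eqref{eq:div}
holds for $n = h$ because $Z \sh W$ avoids $\Dbl$ by~(b). It holds for $n = h-1$
because $F_i(h-2) = \Gamma^*$. For all other $n$ we have
$F_i(n) = Q_i(n) = \Gamma^*$.

By~\eqref{eq:eval}, $L = \bigl(\bigcup_i \{s_i\} \sh F_i[\#]\bigr) \sh F[\#]$, and
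both factors contain a nonempty word. \qed
\end{proof}

\section{Decomposition over Two Letters}\label{sec:two}

The proof above needs extra letters, and it gives the two factors different
roles. We now present a symmetric reduction over $\{a,b\}$.

\begin{remark}
Two letters are necessary for undecidability. Over one letter, shuffle is
concatenation. If $L = XY$, then the equality still holds after closing $X$ and
$Y$ under the syntactic congruence of $L$. So there are finitely many candidates
to try, and all of them are regular.
\end{remark}

A \emph{coloring instance} consists of an automatic graph $(V,R)$, a set
$\{1,\dots,m\}$ of colors with a reflexive and symmetric relation of
\emph{compatibility}, and regular sets $V_1,\dots,V_m$ with union $V$. Color $c$
is \emph{allowed} at the vertices of $V_c$. A \emph{coloring} is a map $\chi$ that
gives each vertex an allowed color, such that neighbors get compatible colors.
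It is \emph{regular} if every set $\chi^{-1}(c)$ is regular.

\begin{theorem}[Reduction]\label{theo:reduction}
From a coloring instance one can compute an automaton for a language
$L \subseteq \{a,b\}^*$ that contains a nonempty word, such that:
\begin{compactenum}[(i)]
\item If there is a coloring, then $L = Z \sh Z$ for some $Z$. If there is a
regular coloring, then $Z$ can be chosen regular.
\item If $L$ has a decomposition, then there is a coloring. If one of the two
factors is r.e., then there is a computable coloring.
\end{compactenum}
\end{theorem}

The proof has three steps. We express colorings by a game, turn the game into a
polynomial, and encode the polynomial as a language.

\subsection{From colorings to games}

For $w \in \{a,b\}^*$, let $\bal(w)$ be the number of $a$'s minus the number of
$b$'s. The word $w$ is a \emph{Dyck word} if $\bal(w) = 0$ and all its prefixes
have nonnegative balance. Shuffles of Dyck words are Dyck words.

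A \emph{shuffle game} consists of three regular sets of Dyck words: a nonempty set
$A$ of available words, and disjoint sets $\Req$ and $\Forb$ of required and
forbidden words. Player~1 chooses $X,Y \subseteq A$, and then the adversary checks
one word of $\Req \cup \Forb$. Accordingly, the pair $(X,Y)$ is \emph{winning} if
\[
\Req \subseteq X \sh Y \qquad\text{and}\qquad (X \sh Y) \cap \Forb = \emptyset.
\]

For a sequence $h = (h_1,\dots,h_n)$ of natural numbers, let
$\blk{h} = a^{h_1}b^{h_1} \cdots a^{h_n}b^{h_n}$. Sequences are added entry by
entry, after padding the shorter one with zeros at the end. Clearly
$\blk{g+g'} \in \blk{g} \sh \blk{g'}$. The use of such blocks to make the shuffle
add numbers goes back to Warmuth and Haussler~\cite{WH84}.

\begin{lemma}\label{lem:game}
From a coloring instance one can compute a shuffle game such that:
\begin{compactenum}[(i)]
\item Every coloring yields a winning pair $(X,X)$, where $X$ is regular if the
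coloring is.
\item Every winning pair $(X,Y)$ yields a coloring, which is computable if $X$ is
r.e.
\end{compactenum}
\end{lemma}

\begin{proof}
Identify the letters of $\Gamma_0 \cup \Gamma_1$ with distinct powers of $3$, so
that vertices are sequences of positive integers. A sum of two numbers, each of
which is a letter or zero, determines these numbers up to order.

Let $H = 4 \cdot 5^m$. The two \emph{codes} of color $c$ are $H + 5^c$ and
$H - 5^c$. Every sum of two codes is larger than every code. Expansions in base
$5$ with digits $-2,\dots,2$ are unique. Hence, if $k,k'$ are codes of distinct
colors $c,c'$, then $k + k' \neq 2H$, and every pair of codes with sum $k+k'$
consists of a code of $c$ and a code of $c'$. The game is as follows:
\begin{compactitem}
\item $A$ consists of the words $\blk{k}\blk{u}$ where $u \in V$ and $k$ is a code
of a color allowed at $u$;
\item $\Req$ consists of the words $\blk{2H}\blk{u+u}$ where $u \in V$;
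\item $\Forb$ consists of the words $\blk{k+k'}\blk{u+v}$ where either
$(u,v) \in R$ and $k,k'$ are codes of incompatible colors, or $u = v \in V$ and
$k,k'$ are codes of distinct colors.
\end{compactitem}
These sets are regular, as they are built from morphic images of the sets $V_c$,
of $V$, and of the two-track language of $R$. Incompatible colors are distinct, so
$\Req \cap \Forb = \emptyset$.

We claim that the checked words split only in the intended way:
\begin{quote}
$(\star)$ Let $(u,v) \in R$ or $u = v \in V$, and let $s$ be a sum of two codes.
If $w = \blk{s}\blk{u+v}$ is a shuffle of two words $\blk{l}\blk{u'}$ and
$\blk{l'}\blk{v'}$ of $A$, then $l + l' = s$ and $\{u',v'\} = \{u,v\}$.
\end{quote}
Fix such a splitting of $w$. At the end of each block $a^hb^h$ of $w$, the
prefixes read so far of the two Dyck words have total balance $0$, so each has
balance $0$. Hence the block is split into $a^ib^i$ and $a^jb^j$ with $i + j = h$,
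and each part is empty or is one block of the word that receives it. As $s$
exceeds every code, both words contribute to the first block, and $l + l' = s$.
Every later block has height $u_p + v_p$ for some position $p$, and its two parts
have heights $u_p$ and $v_p$ in some order. If $u = v$, this gives $u' = v' = u$.
If $(u,v) \in R$, then position $p = 1$ shows that one of $u',v'$ is over
$\Gamma_0$ and the other over $\Gamma_1$. The former then receives exactly the
letters of $u$, and the latter those of $v$. This proves~$(\star)$.

For~(i), let $X$ consist of the words $\blk{k}\blk{u}$ where $u \in V$ and $k$ is
either code of $\chi(u)$. The two codes add up to $2H$, so
$\Req \subseteq X \sh X$. Suppose that $X \sh X$ contains a forbidden word
$\blk{k+k'}\blk{u+v}$, where $k,k'$ are codes of $c \neq c'$. By~$(\star)$ we get
$\{\chi(u),\chi(v)\} = \{c,c'\}$. This is impossible for both kinds of forbidden
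words.

For~(ii), apply~$(\star)$ to the required word of a vertex $u$. We obtain
$\blk{k_u}\blk{u} \in X$ and $\blk{k'_u}\blk{u} \in Y$ with $k_u + k'_u = 2H$. So
$k_u$ and $k'_u$ are codes of the same color $\chi(u)$, which is allowed at $u$.
For an edge $(u,v)$, the word $\blk{k_u + k'_v}\blk{u+v}$ is in $X \sh Y$ and thus
is not forbidden. Hence $\chi$ is a coloring. Moreover, if $\blk{k}\blk{u} \in X$,
then $\blk{k + k'_u}\blk{u+u}$ is not forbidden, so $k$ is a code of $\chi(u)$.
Thus $\chi(u)$ can be found by enumerating $X$ until a word $\blk{k}\blk{u}$
appears. \qed
\end{proof}

\subsection{From games to polynomials}

A game differs from an equation in two ways: the factors are confined to $A$, and
the words outside $\Req \cup \Forb$ are unconstrained. To remove both differences
we add to each factor the same polynomial $J$, whose square hides the products of
$J$ with the unknowns. Hiding unwanted sums in this manner is an idea from the
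NP-hardness proofs for Boolean polynomials and sumsets~\cite{KR05,AFSW25}. Our
construction is based on the set
\[
\Delta = \{-6,-5,-3,1,2,4\},
\]
which has the following properties.
\begin{compactenum}[(D1)]
\item $\Delta \subseteq \Delta + \Delta$. Its elements are, in order, $-3-3$,
$1-6$, $2-5$, $4-3$, $1+1$, and $2+2$.
\item $0 \notin \Delta + \Delta$.
\item If $d,d',d'' \in \Delta$ and $d' + d'' = 2d$, then $d' = d'' = d$. Indeed,
the integer midpoints of distinct elements are $-4,-2,-1,3$.
\item If $k + \Delta \subseteq \Delta + \Delta$, then $k \in \Delta \cup \{0\}$.
Indeed, comparing the extreme elements gives $-6 \leq k \leq 4$, and~(D2) excludes
$-4,-2,-1,3$.
\end{compactenum}

Given a shuffle game, let $G = (A \sh A) \setminus (\Req \cup \Forb)$. The sets
$\Req$, $\Forb$, and $G$ are pairwise disjoint and cover $A \sh A$. So for all
$X,Y \subseteq A$,
\begin{equation}\label{eq:win}
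(X,Y) \text{ is winning} \iff (X \sh Y) \cup G = \Req \cup G.
\end{equation}
In the variables $x,y,z$, define
\begin{gather*}
D = \sum_{d \in \Delta} z^d, \qquad
E = \sum_{d \in \Delta} y^{2d}, \qquad
K = D\,(A + Gy + y^{-1}z^{-2}) + AE,\\
J = K + xD, \qquad
P = \Req + J^2 = (\Req + K^2) + x\,DK + x^2D^2.
\end{gather*}
The coefficients of $P$ are regular sets of Dyck words, and
$\supp(P) \subseteq [-24,24]^3$.

\begin{lemma}\label{lem:poly}
(i) If $(X,X)$ is winning, then $P = (X+J)^2$.
(ii) If $P = FF'$ is a proper factorization, then there is a winning pair $(X,Y)$
where $X$ is a coefficient of $F$.
\end{lemma}

\begin{proof}
For a polynomial in $y,z$, its \emph{slice $j$} is the polynomial in $z$ that
multiplies $y^j$. The slices $-1$, $0$, and $1$ of $K$ are $z^{-2}D$, $AD$, and
$GD$. Its slice $2d$ is $A$ for $d \in \Delta$, and its other slices are zero.
By~(D2), slices $j$ and $-j$ of $K$ are both nonzero only if $\abs{j} \leq 1$.
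Since $0 \notin \Delta + \Delta$ and $2 \in \Delta + \Delta$, the constant
coefficient of $K^2$, and of $J^2$, is $G$. Thus the constant coefficient of $P$
is $\Req \cup G$. Note also that the highest nonzero slice of $\Req + K^2$ is
slice $16$, which is the single term $A \sh A$.

\smallskip
(i) Write $J = DB + AE$ with $B = A + Gy + y^{-1}z^{-2} + x$. By~(D1) we have
$D \leq D^2$ and $E \leq E^2$. Since $AD \leq J$,
\[
XJ \leq AJ \leq (AD)(DB) + (AE)^2 \leq J^2.
\]
Hence $(X+J)^2 = (X \sh X) + J^2$, which is $P$ by~\eqref{eq:win}.

\smallskip
(ii) We may multiply $F$ by a unit and $F'$ by its inverse, as this only moves the
coefficients. By~(P1), we can thus assume that the least exponent of $x$ is $0$ in
both factors. Their degrees in $x$ add up to $2$. Let $F_i$ and $F'_i$ be the
polynomials in $y,z$ that multiply $x^i$ in $F$ and $F'$.

Suppose that one factor, say $F'$, has degree $0$ in $x$. Then $F_2F' = D^2$.
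By~(P1) and~(P2), $F'$ has a single nonzero slice and its coefficients are
included in $\{\eps\}$. Moreover $F_0F' = \Req + K^2$, whose highest slice has a
single term. So $F'$ has a single term and is a unit, a contradiction. Therefore
both degrees are $1$, and
\begin{equation}\label{eq:three}
F_1F'_1 = D^2, \qquad F_1F'_0 + F'_1F_0 = DK, \qquad F_0F'_0 = \Req + K^2.
\end{equation}

We first determine $F_1$ and $F'_1$. By the first equation, after moving a power
of $y$ between the factors, they are nonzero polynomials in $z$ alone, with
coefficients included in $\{\eps\}$. By the second equation, $F_0$ and $F'_0$ have
degree at most $8$ in $y$. By the third, both have degree exactly $8$, and their
slices $8$ are single terms $Uz^k$ and $U'z^{-k}$. After moving a power of $z$ we
have $k = 0$. Slice $8$ of the second equation now reads
$U'F_1 + UF'_1 = AD$, so the exponents in $F_1$ and $F'_1$ belong to $\Delta$.
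For each $d \in \Delta$, the term $z^{2d}$ occurs in $F_1F'_1$, and by~(D3) the
term $z^d$ occurs in both $F_1$ and $F'_1$. Hence $F_1 = F'_1 = D$.

The second equation now gives $DF_0 \leq DK$ and $DF'_0 \leq DK$. Comparing
slices, we obtain the following for both $F_0$ and $F'_0$:
\begin{compactitem}
\item slice $j$ is zero whenever slice $j$ of $K$ is zero;
\item the coefficients of slice $1$ are included in $G$, and those of slice $-1$
in $\{\eps\}$;
\item the coefficients of slice $0$ are included in $A$, and its exponents belong
to $\Delta \cup \{0\}$ by~(D4).
\end{compactitem}
Let $X,Y \subseteq A$ be the constant coefficients of $F_0$ and $F'_0$. The
constant coefficient of $F_0F'_0$ is $\Req \cup G$. It comes from products of
slices $j$ and $-j$ with $\abs{j} \leq 1$. For $j = \pm 1$ the contribution is
included in $G$. For $j = 0$ it is exactly $X \sh Y$, by~(D2). Hence
$(X \sh Y) \cup G = \Req \cup G$, and $(X,Y)$ is winning by~\eqref{eq:win}. \qed
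\end{proof}

\subsection{From polynomials to languages}

Let $\kappa$ be the substitution $x \mapsto t$, $y \mapsto t^{200}$,
$z \mapsto t^{40000}$. It preserves products, and as a map on exponents it is
injective on $[-72,72]^3$. For a nonzero polynomial $F$ in $t$, let $F^\circ$ be
$F$ divided by its least power of $t$. By~(P1), $(FF')^\circ = F^\circ F'^\circ$.
We define
\[
Q = \kappa(P)^\circ \qquad\text{and}\qquad L = Q[b].
\]
The language $L$ is effectively regular. It contains a nonempty word since $P$ has
more than one term. The letter $b$ now both represents $t$ and occurs in the
coefficients, so we cannot recover $Q$ by erasing it. We recover $Q$ from the
words in which all added $b$'s come first.

\begin{lemma}\label{lem:lang}
(i) If $P = F^2$, then $L = Z \sh Z$ for $Z = \kappa(F)^\circ[b]$.
(ii) If $L = X \sh Y$ is a decomposition, then $P$ has a proper factorization. If
moreover $X$ is r.e., then so are the coefficients of the first factor.
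\end{lemma}

\begin{proof}
Part~(i) follows from~\eqref{eq:eval}. For~(ii), write each word as
$w = b^{\ell(w)}\bar w$ where $\bar w$ is empty or starts with $a$, and let
$e(w) = \ell(w) + \bal(w)$. If $w \in u \sh v$, then
$\ell(w) \leq \ell(u) + \ell(v)$ and the balances add up. Thus
\begin{equation}\label{eq:excess}
e(w) \leq e(u) + e(v), \text{ with equality exactly for }
w \in b^{\ell(u)+\ell(v)}(\bar u \sh \bar v).
\end{equation}
For a nonempty language $Z$ on which $e$ is bounded above, let $e(Z)$ be the
maximum of $e$ on $Z$, and define the series
\[
\init(Z) = \sum_{w \in Z,\ e(w) = e(Z)} \{\bar w\}\, t^{\ell(w)}.
\]
For a Dyck word $p$ we have $\bar p = p$ and $e(p) = e(b^n) = 0$.
By~\eqref{eq:excess}, we have $e \leq 0$ on $p \sh b^n$, with equality only at
$b^np$. Hence $e(L) = 0$ and $\init(L) = Q$.

Equality in~\eqref{eq:excess} is attained for all $u,v$. So $e$ is bounded above
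on $X$ and on $Y$, we have $e(X) + e(Y) = 0$, and
\[
Q = \init(X)\,\init(Y).
\]
Both factors are polynomials by~(P1). If $X$ is r.e., then so are the coefficients
of $\init(X)$.

We show that this factorization is proper. Suppose that one factor, say
$\init(Y)$, is a unit. Both factors have nonnegative exponents and
$Q(0) \neq \emptyset$, so $\init(Y) = 1$. Then $e(Y) = e(X) = 0$ and
$\init(X) = Q$. Let $N$ be the degree of $Q$. The language $X$ contains a word
$b^Np$ with $p \in Q(N)$, and this word has balance $-N$. All words of $L$ have
balance at least $-N$, so every $v \in Y$ has $\bal(v) \geq 0$. Then
$e(v) \geq 0 = e(Y)$, so $v$ contributes to $\init(Y) = 1$, and $v = \eps$. This
contradicts $Y \neq \{\eps\}$.

It remains to return to three variables. After multiplying by powers of $t$, we
have a proper factorization $\kappa(P) = TT'$ with $0 \in \supp(T')$. Let
$S = \supp(P)$. By~(P1), $\supp(T) \subseteq \kappa(S)$. Choose $s \in S$ with
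$\kappa(s) \in \supp(T)$; then $\supp(T') \subseteq \kappa(S - s)$. So
$T = \kappa(F)$ and $T' = \kappa(F')$ for polynomials $F,F'$ with supports in $S$
and $S - s$, whose terms correspond one-to-one to those of $T,T'$ and have the
same coefficients. Both $FF'$ and $P$ have support in $[-72,72]^3$, and they have
the same image under $\kappa$. Hence $P = FF'$. \qed
\end{proof}

Theorem~\ref{theo:reduction} follows by composing Lemmas~\ref{lem:game},
\ref{lem:poly}, and~\ref{lem:lang}. In part~(ii) we may take the r.e.\ factor to be
the first one, since shuffle is commutative.

\subsection{Undecidability}

We apply the reduction to machines with two halting states $\qyes$ and $\qno$.

\begin{theorem}[Inseparability]\label{theo:gap}
From a Turing machine $M$ one can compute an automaton for a language
$L_M \subseteq \{a,b\}^*$ that contains a nonempty word, such that, when $M$ is run
on the empty input:
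\begin{compactenum}[(i)]
\item if $M$ reaches $\qno$, then $L_M$ has no decomposition;
\item if $M$ does not reach $\qno$, then $L_M$ is a square;
\item if $M$ reaches $\qyes$, then $L_M$ is the square of a regular language.
\end{compactenum}
\end{theorem}

\begin{proof}
Take the graph of the successor function of $M$, with two colors that are
incompatible with each other. Color~$1$ is allowed everywhere except at the
configurations in state $\qno$. Color~$2$ is allowed everywhere except at the
initial configuration $C_0$. Let $L_M$ be the language of
Theorem~\ref{theo:reduction}.

If $M$ reaches $\qno$, then a path joins $C_0$ to a configuration in state $\qno$,
so there is no coloring. Otherwise, let $U$ be the set of configurations whose
computation meets the computation from $C_0$. By determinism, $U$ is closed under
successors and predecessors, and it contains no configuration in state $\qno$.
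Giving color~$1$ to both copies of $U$ and color~$2$ to all other vertices is a
coloring. If $M$ reaches $\qyes$, then all elements of $U$ lead to the same
halting configuration, and none is longer than it. So $U$ is finite and the
coloring is regular. \qed
\end{proof}

The machines that reach $\qyes$ and those that reach $\qno$ form a recursively
inseparable pair~\cite{Rogers67}. So no algorithm separates case~(iii) from
case~(i).

\begin{theorem}[Lower bounds]\label{theo:two}
Over two letters, the decomposition problem and the square problem are
$\Pi^0_1$-hard. With regular factors, both are $\Sigma^0_1$-hard.
\end{theorem}

\begin{proof}
As $L_M$ contains a nonempty word, every equality $L_M = Z \sh Z$ is a
decomposition. So by~(i) and~(ii), $L_M$ is a positive instance of either problem
if and only if $M$ does not reach $\qno$. This gives $\Pi^0_1$-hardness.

Now fix one of the two problems with regular factors, and a semi-decision
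procedure for it (Theorem~\ref{theo:upper}). Given a machine $M'$, the recursion
theorem effectively provides a machine $M$ that runs two computations in parallel:
$M'$ on the empty input, and the procedure on $L_M$. It enters $\qyes$ if $M'$
stops first, and $\qno$ if the procedure accepts first. By~(i), the second event
cannot happen. Thus if $M'$ halts, then $M$ reaches $\qyes$ and $L_M$ is a
positive instance by~(iii). If $M'$ does not halt, then the procedure never
accepts and $L_M$ is a negative instance. \qed
\end{proof}

\section{Decomposition of Finite Languages}\label{sec:finite}

For finite languages both problems are decidable, and the reduction of
Section~\ref{sec:two} gives their exact complexity.

\begin{theorem}\label{theo:finite}
For finite languages given by NFAs, the decomposition problem and the square
problem are NEXPTIME-complete, even over two letters.
\end{theorem}

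\begin{proof}
If an NFA with $n$ states accepts a finite nonempty language, then its words, and
the words of its factors, have length less than $n$. So the factors can be guessed
and checked in exponential time.

For hardness we use the following fact~\cite[Section~6.1]{BGG97}. There is a fixed
finite set of tiles, with horizontal and vertical matching relations, for which it
is NEXPTIME-hard to decide, given tiles $\tau_0,\dots,\tau_{n-1}$, whether the
torus $\zed_{2^n} \times \zed_{2^n}$ has a tiling with $\tau_i$ at $(i,0)$ for all
$i < n$. We may assume $n \geq 2$.

Write the cell $(i,j)$ in binary as a word of length $n$ over $\{0,1\}^2$, using
one of two copies of this alphabet according to the parity of $i+j$. These words
are the vertices, and the edges join adjacent cells. A color is a triple
$(\tau,p,q)$ where $\tau$ is a tile and $p,q \in \zed_4$. It is allowed at $(i,j)$
if $(p,q) \equiv (i,j) \pmod 4$ and, in case $j = 0$ and $i < n$, also
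$\tau = \tau_i$. The colors $(\tau,p,q)$ and $(\tau',p+1,q)$ are incompatible if
$(\tau,\tau')$ do not match horizontally. The colors $(\tau,p,q)$ and
$(\tau',p,q+1)$ are incompatible if $(\tau,\tau')$ do not match vertically. All
other unordered pairs are compatible. The colorings correspond exactly to the
required tilings. By Theorem~\ref{theo:reduction}, the language $L$ is a square if
a tiling exists, and has no decomposition otherwise.

It remains to bound the size. The sets $V$, $V_c$, and $R$ are finite and have
DFAs of size polynomial in $n$. The alphabets and colors are fixed, so the blocks
in Lemma~\ref{lem:game} have bounded length. Each morphism used there maps
distinct letters (or pairs of letters) to distinct blocks, and nonempty blocks
form a prefix code. Hence $A$, $\Req$, and $\Forb$ are finite and have DFAs of
polynomial size, and $G$ has an NFA of polynomial size. Finally, $L$ is a union of
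a bounded number of languages $U \sh U' \sh \{b^k\}$, where
$U,U' \in \{A,G,\Req,\{\eps\}\}$ and $k$ is bounded by a constant. So $L$ is
finite, and an NFA for it can be built in polynomial time. \qed
\end{proof}

\section{Applications}\label{sec:app}

For concatenation, the factors of a regular language can always be chosen regular
and of computable size. We show that both properties fail for shuffle.

\smallskip\noindent{\bf Factors that are not enumerable.}
Fix two disjoint r.e.\ sets that are recursively inseparable. Let $M$ reach
$\qyes$ on the inputs in the first set and $\qno$ on those in the second. Take the
graph of its successor function with two incompatible colors. Allow color~$1$
everywhere except in state $\qno$, and color~$2$ everywhere except in state
$\qyes$. A coloring exists: give color~$1$ exactly to the configurations that lead
to $\qyes$. Every coloring, restricted to the initial configurations, separates
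the two sets, so no coloring is computable. By Theorem~\ref{theo:reduction}, the
resulting language is a square, and none of its decompositions has an r.e.\
factor. A phenomenon of this kind was found by Kunc~\cite{Kunc07} for another
equation: the largest language that commutes with a finite language need not be
r.e.

\smallskip\noindent{\bf Size of regular factors.}
The algorithm of~\cite{Ito02} takes as input a bound on the number of states of a
factor. No sufficient bound can be computed from $L$. Indeed, with such a bound
we could try all candidates for that factor and compute the largest matching
second factor~\cite{Kari94}. This would decide the decomposition problem with
regular factors, contrary to Theorem~\ref{theo:two}.

We summarize the two applications.

\begin{theorem}\label{theo:app}
There is a regular language over two letters that has a decomposition, but no
decomposition with an r.e.\ factor. Moreover, there is no computable function $g$
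such that every language over two letters that has an $n$-state automaton and a
decomposition into regular factors also has such a decomposition in which one
factor has an automaton with at most $g(n)$ states.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AFSW25}
A.~Abboud, N.~Fischer, R.~Safier, and N.~Wallheimer.
Recognizing sumsets is NP-complete.
In \emph{Proc.\ of SODA}, 2025.

\bibitem{BB02}
J.~Berstel and L.~Boasson.
Shuffle factorization is unique.
\emph{Theoretical Computer Science}, 273, 2002.

\bibitem{BDM12}
F.~Biegler, M.~Daley, and I.~McQuillan.
Algorithmic decomposition of shuffle on words.
\emph{Theoretical Computer Science}, 454, 2012.

\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{CSV02}
C.~C\^ampeanu, K.~Salomaa, and S.~V\'agv\"olgyi.
Shuffle decompositions of regular languages.
\emph{International Journal of Foundations of Computer Science}, 13(6), 2002.

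\bibitem{CD14}
K.~Chatterjee and L.~Doyen.
Games with a weak adversary.
In \emph{Proc.\ of ICALP}, 2014.

\bibitem{Conway71}
J.~H. Conway.
\emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.

\bibitem{DS05a}
M.~Domaratzki and K.~Salomaa.
Decidability of trajectory-based equations.
\emph{Theoretical Computer Science}, 345, 2005.

\bibitem{DS05b}
M.~Domaratzki and K.~Salomaa.
Restricted sets of trajectories and decidability of shuffle decompositions.
\emph{International Journal of Foundations of Computer Science}, 16(5), 2005.

\bibitem{Ito02}
M.~Ito.
Shuffle decomposition of regular languages.
\emph{Journal of Universal Computer Science}, 8(2), 2002.

\bibitem{Kari94}
L.~Kari.
On language equations with invertible operations.
\emph{Theoretical Computer Science}, 132, 1994.

\bibitem{KN95}
B.~Khoussainov and A.~Nerode.
Automatic presentations of structures.
In \emph{Logic and Computational Complexity}, LNCS 960. Springer, 1995.

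\bibitem{KR05}
K.~H. Kim and F.~W. Roush.
Factorization of polynomials in one variable over the tropical semiring.
arXiv preprint, 2005.

\bibitem{Kunc07}
M.~Kunc.
The power of commuting with finite sets of words.
\emph{Theory of Computing Systems}, 40(4), 2007.

\bibitem{MNS10}
W.~Martens, M.~Niewerth, and T.~Schwentick.
Schema design for XML repositories: complexity and tractability.
In \emph{Proc.\ of PODS}, 2010.

\bibitem{PR79}
G.~L. Peterson and J.~H. Reif.
Multiple-person alternation.
In \emph{Proc.\ of FOCS}, 1979.

\bibitem{Rogers67}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{WH84}
M.~K. Warmuth and D.~Haussler.
On the complexity of iterated shuffle.
\emph{Journal of Computer and System Sciences}, 28(3), 1984.

\end{thebibliography}

\end{document}
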